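\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs,tabularx,paralist,xspace}
\usepackage[square,numbers]{natbib}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\problemdef}[3]{\begin{center}\begin{minipage}{0.95\columnwidth}
\noindent#1\\[4pt]\begin{tabularx}{\textwidth}{@{}lX@{}}
\textbf{Input:}&#2\\\textbf{Task:}&#3\end{tabularx}\end{minipage}\end{center}}
\newcommand{\MTsum}{\textsc{MinTimeline}$_+$\xspace}
\newcommand{\MTmax}{\textsc{MinTimeline}$_\infty$\xspace}
\newcommand{\G}{\mathcal G}
\newcommand{\LC}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\len}{len}

\title{The Approximation Threshold of Network Untangling}
\author{Claude}
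\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Network untangling asks to cover all time-edges of an $n$-vertex temporal graph with at most $k$ activity intervals per vertex, minimizing either the maximum or the total interval length. For $k\ge2$, neither variant has a finite approximation ratio unless P${}={}$NP. We determine exactly how many further intervals remove this barrier. With $2k-2$ intervals per vertex, there is still no finite ratio. With $2k-1$ intervals, the optimal maximum length can be matched in polynomial time. With $2k$ intervals, the optimal total length $\ell$ can be matched up to a factor of two in polynomial time, and exactly in randomized time $2^{O(\ell)}$ times a polynomial.

Our main technical result concerns the total length with $2k-1$ intervals. Here ratio $O(kn)$ is achievable, but for every even $k$, ratio $2^{\log^{1-\varepsilon}n}$ is not, unless NP has quasi-polynomial algorithms. For $k=1$, in contrast, we obtain ratio $O(\sqrt{\log n})$, a single-exponential algorithm, and a randomized polynomial kernel.
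\end{abstract}

\section{Introduction}

\textsc{Vertex Cover} has a factor-two approximation and is fixed-parameter tractable in the solution size. We ask what remains of these two facts when the graph changes over time.

Our setting is network untangling, which Rozenshtein, Tatti, and Gionis~\cite{RTG21} proposed for extracting event timelines from interaction data. The input is a temporal graph $\G=(V,E_1,\dots,E_\tau)$. A \emph{$k$-activity timeline} assigns to every vertex at most $k$ intervals $[a,b]\subseteq\{1,\dots,\tau\}$, during which the vertex is \emph{active}. The \emph{length} of $[a,b]$ is $b-a$. The timeline \emph{covers} $\G$ if, for every $t$, each edge of $E_t$ has an endpoint that is active at time $t$. There are two objectives.

\problemdef{\MTmax}{A temporal graph $\G$ and $k\in\mathbb N$.}{Cover $\G$ by a $k$-activity timeline whose longest interval is as short as possible.}
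\problemdef{\MTsum}{A temporal graph $\G$ and $k\in\mathbb N$.}{Cover $\G$ by a $k$-activity timeline of minimum total length.}

At first sight, nothing remains. It is NP-hard to decide whether the optimum is zero~\cite{RTG21}, even for $k=2$ and $\tau=3$~\cite{FKZ22}. This excludes every finite approximation ratio, as well as fixed-parameter tractability in the length. However, $k$ is a modeling choice, and a timeline with a few more intervals is still a useful summary of the data. We therefore allow the algorithm $k'\ge k$ intervals per vertex and compare it with the best $k$-activity timeline. How large must $k'$ be?

\paragraph{Related Work.}
Rozenshtein et al.~\cite{RTG21} solved \MTmax for $k=1$ in polynomial time, proved \MTsum NP-hard for $k=1$, and gave heuristics for general $k$. Heuristics remain an active topic~\cite{DMP26}. Froese, Kunz, and Zschoche~\cite{FKZ22}, whose work is our starting point, began the parameterized analysis of both problems. They solved \MTsum for $\tau=2$ through \textsc{Almost 2-SAT}, and they asked which tractable cases have polynomial kernels. Herrmann et al.~\cite{HKMS25} studied temporal width parameters. For \MTsum with $k=1$, Dondi and Popa~\cite{DP23} achieved ratio $O(\tau\log n)$, and Dondi and Lafond~\cite{DL23} achieved time $2^{5\ell\log\ell}\cdot|\G|^{O(1)}$ for total length $\ell$. We know of no earlier approximation guarantee for $k\ge2$.

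Our question is tied to promise constraint satisfaction. Suppose that some assignment makes $g$ literals true in every clause of a CNF formula of width $w$. Austrin, Guruswami, and H{\aa}stad~\cite{AGH17} showed that a satisfying assignment can be found in polynomial time if $w=2g$, and that this is NP-hard if $w=2g+1$. The tractable case is even robustly solvable: if the promise holds for almost all clauses, then almost all clauses can be satisfied~\cite{BGS23}. For $w=2$, the number of violated clauses can moreover be approximated within the square root of a logarithm~\cite{ACMM05}.

\paragraph{Our Contributions.}
We locate the threshold for both objectives and every $k$; see \cref{tab:results}. A finite ratio is possible exactly from $k'=2k-1$ on, and for \MTmax the ratio then drops to one. For \MTsum, a constant ratio is possible exactly from $k'=2k$ on. That constant is two, and no further intervals improve it. These two lower bounds for \MTsum hold under the Unique Games Conjecture (UGC). With $2k$ intervals, we also recover fixed-parameter tractability in the length, for all $k$ (\cref{thm:fpt}).

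\begin{table}[t]
\centering\small
\caption{Polynomial-time approximation ratios with $k'$ intervals per vertex, relative to the optimum with $k$ intervals. Lower bounds assume P${}\ne{}$NP, the UGC (${}^*$), or that NP has no quasi-polynomial algorithms (${}^\dagger$).}
\label{tab:results}
\begin{tabular}{lll}
\toprule
Intervals&\MTmax&\MTsum\\
\midrule
$k\le k'\le2k-2$&none finite (Thm.~\ref{thm:infinite})&none finite (Thm.~\ref{thm:infinite})\\[2pt]
$k'=2k-1$&$1$ (Thm.~\ref{thm:max})&$O(kn)$ (Cor.~\ref{cor:linear}), not $O(1)^*$ (Cor.~\ref{cor:ugc})\\
\quad and $k=1$&&$O(\sqrt{\log n})$ (Thm.~\ref{thm:one})\\
\quad and $k$ even&&not $2^{\log^{1-\varepsilon}n}\,{}^\dagger$ (Thm.~\ref{thm:main})\\[2pt]
$k'\ge2k$&$1$ (Thm.~\ref{thm:max})&$2$ (Thm.~\ref{thm:two}), not $(2-\varepsilon)^*$ (Thm.~\ref{thm:vc})\\
\bottomrule
\end{tabular}
\end{table}

The delicate case is \MTsum with $k'=2k-1$. For $k=1$, we show that it is equivalent to \textsc{Almost 2-SAT} up to constant factors. This improves both~\cite{DP23} and~\cite{DL23} and yields a randomized polynomial kernel (\cref{thm:one}). One might expect a similar picture for larger $k$. Our main technical result shows otherwise: for every even $k$, the problem is almost polynomially hard to approximate (\cref{thm:main}). Thus, for $k=2$, two intervals give no finite ratio, three give a finite but very poor one, and four give ratio two. The proof also shows that minimizing the number of violated clauses is this hard in the robustly solvable promise problem with $g=2$ and $w=4$.

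\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$ and use $\one_X$ for the indicator function of a set $X$.

\paragraph*{Graphs.}
The graph $(V,E_t)$ is the $t$-th \emph{layer} of $\G$, and $(e,t)$ with $e\in E_t$ is a \emph{time-edge}. We put $n=|V|$ and $|\G|=n+\tau+\sum_t|E_t|$. The optima of the two problems are $\opt_\infty(\G,k)$ and $\opt_+(\G,k)$.

\paragraph*{Approximation and Parameterized Complexity.}
A \emph{$(k',\alpha)$-approximation} is a polynomial-time algorithm that covers $\G$ by a $k'$-activity timeline whose objective value is at most $\alpha$ times the optimum for $k$. In lower bounds, $k$ and $k'$ are constants. A \emph{randomized polynomial kernel} maps an instance, in polynomial time, to one that is equivalent with high probability and whose size is polynomial in the parameter.

\paragraph*{Formulas.}
A clause of \emph{width} $w$ is a list of $w$ literals, called its \emph{entries}; repetitions are allowed. An assignment \emph{$g$-satisfies} the clause if at least $g$ entries are true. It \emph{satisfies} the clause if at least one is true, and \emph{violates} it otherwise. \textsc{Almost 2-SAT}, also known as \textsc{Min 2CNF Deletion}, asks for an assignment that violates as few clauses of a given width-two formula as possible.

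\section{First Results}\label{sec:first}

This section places the threshold between $2k-2$ and $2k-1$ and treats $k'\ge2k$. It builds on half-threshold rounding for \textsc{Vertex Cover}~\cite{Hoc82} and on~\cite{AGH17}.

Our algorithms use a linear relaxation with a variable $y_{v,I}\ge0$ for every vertex $v$ and interval $I$. Put $x_{v,t}=\sum_{I\ni t}y_{v,I}$ and $\lambda_v=\sum_I\len(I)\,y_{v,I}$. The constraints are
\begin{equation}\label{eq:lp}
\sum_Iy_{v,I}\le k\quad(v\in V),\qquad x_{u,t}+x_{v,t}\ge1\quad(t\in[\tau],\ \{u,v\}\in E_t).
\end{equation}
Every $k$-activity timeline that covers $\G$ gives an integral solution. For any solution, let $H_v=\{t\mid x_{v,t}\ge1/2\}$. A timeline covers $\G$ if each vertex $v$ is active at all times in $H_v$.

\begin{theorem}\label{thm:max}
\MTmax has a $(2k-1,1)$-approximation.
\end{theorem}
\begin{proof}
We break ties at $1/2$ as in~\cite{AGH17}. Let $e_1,\dots,e_m$ be the time-edges, $m\ge1$. For a bound $\ell$, restrict \eqref{eq:lp} to intervals of length at most $\ell$. For each $e_i=(\{u,v\},t)$, add a variable $s_i\in[0,1]$ with $s_i\le x_{u,t}$ and $1-s_i\le x_{v,t}$. By linear programming, find the smallest $\ell$ such that, for every $i$, some solution $z^i$ has $s_i\ne1/2$. An optimal timeline gives a solution with all $s_i\in\{0,1\}$, so $\ell\le\opt_\infty(\G,k)$.

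For each $i$, the polynomial $\sum_j\theta^j(s_i(z^j)-1/2)$ in $\theta$ is nonzero and has degree at most $m$. Hence some $\theta\in[m^2+1]$ is a root of none of them. Average the points $z^j$ with weights proportional to $\theta^j$. In the resulting solution, every time-edge has an endpoint $v$ with $x_{v,t}>1/2$.

For each $v$, cover the times $t$ with $x_{v,t}>1/2$ greedily from the left by intervals of length at most $\ell$. Suppose that this takes $r\ge1$ intervals. Their left endpoints are more than $\ell$ apart, so each interval of the relaxation contains at most one of them. Thus $r/2<\sum_Iy_{v,I}\le k$, that is, $r\le2k-1$.
\end{proof}

Since $\opt_\infty(\G,k)\le\opt_+(\G,k)$, the same timeline gives the following.

\begin{corollary}\label{cor:linear}
\MTsum has a $(2k-1,(2k-1)n)$-approximation.
\end{corollary}

One more interval makes the ratio constant.

\begin{theorem}\label{thm:two}
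\MTsum has a $(2k,2)$-approximation.
\end{theorem}
\begin{proof}
Minimize $\sum_v\lambda_v$ subject to \eqref{eq:lp}. It suffices to cover each $H_v=\{t_1<\dots<t_r\}$ by $2k$ intervals of total length at most $2\lambda_v$. We may assume $r>2k$.

Give each interval $I$ the weight $2y_{v,I}$, so that the intervals containing any $t_i$ weigh at least one. Let $z_i$ be the minimum of one and the weight of the intervals containing both $t_i$ and $t_{i+1}$. The intervals whose first point in $H_v$ is $t_{i+1}$ weigh at least $1-z_i$. Therefore $2k\ge1+\sum_{i<r}(1-z_i)$, and we have
\[
\sum_{i<r}z_i\ge r-2k\qquad\text{and}\qquad\sum_{i<r}z_i(t_{i+1}-t_i)\le2\lambda_v .
\]
As $0\le z_i\le1$, the $r-2k$ smallest gaps $t_{i+1}-t_i$ sum to at most $2\lambda_v$. Closing these gaps leaves $2k$ intervals.
\end{proof}

\textsc{Vertex Cover} is NP-hard to approximate within $2-\varepsilon$ under the UGC~\cite{KR08}; a recent preprint removes this assumption~\cite{OAI26}. Hence the next theorem shows that the factor two is optimal.

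\begin{theorem}\label{thm:vc}
For all $k'\ge k$ and $\varepsilon>0$, a $(k',\alpha)$-approximation for \MTsum yields an $(\alpha+\varepsilon)$-approximation for \textsc{Vertex Cover}.
\end{theorem}
\begin{proof}
Take a graph with vertex cover number $c\ge1$, and let $\G$ consist of $\tau=\lceil k'n/\varepsilon\rceil$ copies of it. Then $\opt_+(\G,k)\le c\tau$. The returned timeline has at most $\alpha c\tau+k'n$ active pairs $(v,t)$. So in some layer, at most $\alpha c+\varepsilon$ vertices are active, and they form a vertex cover.
\end{proof}

The remaining lower bounds share one construction. Let $\varphi$ be a formula whose clauses have constant width $w$. Give every variable a \emph{block} of $2w-1$ consecutive layers. For each clause, consider all ways to send its entries to $w$ distinct layers, each entry to the block of its variable. For each such choice, create a vertex. It is \emph{attached} to these $w$ layers, positively or negatively according to the sign of the entry. Each layer is the complete bipartite graph between its positively and its negatively attached vertices. Call the result $\G(\varphi)$.

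\begin{observation}\label{obs:formula}
\begin{inparaenum}[(i)]
\item Given an assignment, $\G(\varphi)$ is covered by making each vertex active in the layers of its false entries.
\item Given a timeline that covers $\G(\varphi)$, one can compute an assignment such that every violated clause has a vertex that is active in all its $w$ layers.
\end{inparaenum}
\end{observation}
\begin{proof}
Each edge joins two entries of opposite sign, and one of them is false. This proves~(i). For~(ii), call a layer \emph{false} if all its positively attached vertices are active in it, and \emph{true} otherwise. In a true layer, all negatively attached vertices are active. Give each variable the value of the majority of its block. At least $w$ layers of the block have this value. So for a violated clause, one vertex is attached only to majority layers, and it is active in all of them.
\end{proof}

\begin{theorem}\label{thm:infinite}
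Let $k\ge2$. Unless P${}={}$NP, neither \MTmax nor \MTsum has a $(2k-2,\alpha)$-approximation for any finite $\alpha$, even one depending on the input.
\end{theorem}
\begin{proof}
For formulas $\varphi$ of width $2k-1$, it is NP-hard to distinguish whether some assignment $(k-1)$-satisfies all clauses or $\varphi$ is unsatisfiable~\cite{AGH17}. In the first case, each clause has at most $k$ false entries, so both optima for $\G(\varphi)$ are zero. In the second case, every covering timeline makes some vertex active in $2k-1$ layers. With $2k-2$ intervals, this requires positive length.
\end{proof}

\section{Parameterizing \MTsum by $\ell$}\label{sec:fpt}

By the proof of \cref{thm:infinite}, with $2k-2$ intervals it is NP-hard to match even total length zero. With $2k$ intervals, the exact optimum can be matched in fixed-parameter time.

\begin{theorem}\label{thm:fpt}
Given $\G$, $k$, and $\ell\ge\opt_+(\G,k)$, one can find, in time $64^\ell\cdot|\G|^{O(1)}$ and with probability at least $1/2$, a $2k$-activity timeline that covers $\G$ and has total length at most $\opt_+(\G,k)$.
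\end{theorem}

The idea is that either the relaxation can be rounded without loss, or its dual lets us sample a piece of an optimal solution.

\begin{proof}
Fix an optimal timeline in which the intervals of each vertex are disjoint. Let $A_v$ be the set of times at which $v$ is active, and let $\ell_v$ be the total length of its intervals.

The algorithm keeps, for each $v$, an integer $r_v$ and a set $F_v\subseteq[\tau]$ with $|F_v|\le2r_v$. Initially $r_v=0$ and $F_v=\emptyset$. A vertex is \emph{full} if $|F_v|=2r_v$. The state is \emph{correct} if $r_v\le\ell_v$ and $F_v\subseteq A_v$ for all $v$.

In each round, add to \eqref{eq:lp} the constraints $x_{v,t}\ge1$ for $t\in F_v$, and abort if there is no solution. The \emph{tests} are the following affine functions: $\lambda_v-r_v$ for each full $v$, and $x_{v,t}$ for each non-full $v$ and each $t\notin F_v$. Minimize the largest test value.

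Suppose that the minimum is less than $1/2$. Then each full vertex $v$ satisfies
\[
r_v+\tfrac12|H_v|=|F_v|+\tfrac12|H_v\setminus F_v|\le\sum_tx_{v,t}\le k+\lambda_v<k+r_v+\tfrac12 .
\]
So $|H_v|\le2k$, and intervals of length zero cover $H_v$. For a non-full vertex we have $H_v\subseteq F_v$. We cover $F_v$ optimally by $k$ intervals, by closing its smallest gaps, and stop. If the state is correct, this costs at most $\ell_v$, and the run succeeds.

Otherwise, linear programming duality gives a probability distribution on the tests under which every solution has expected test value at least $1/2$. Sample a test from it. If the test is $x_{v,t}$, add $t$ to $F_v$. If it is $\lambda_v-r_v$, increase $r_v$ by a random $j\ge1$, chosen with probability $2^{-j}$. Abort after $3\ell$ samples if the next round does not stop.

Let $\Phi=\sum_v(3\ell_v-r_v-|F_v|)$. In a correct state, $0\le\Phi\le3\ell$. We show by induction on $\Phi$ that a correct state leads to success, within $\Phi$ samples, with probability at least $4^{-\Phi}$. In such a state, the optimal timeline is a solution, and its test values are nonnegative integers. Let $J$ be its value on the sampled test, so that $\mathbb E[J]\ge1/2$. If $J=j\ge1$, then with probability at least $2^{-j}$ we reach a correct state with potential $\Phi-j$. Since $2^j\ge2j$, the success probability is at least
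\[
\sum_{j\ge1}\Pr[J=j]\,2^{-j}\,4^{j-\Phi}\ge4^{-\Phi}\cdot2\,\mathbb E[J]\ge4^{-\Phi}.
\]
We make $64^\ell$ runs and return the shortest timeline found.
\end{proof}

For $k=1$, no additional interval is needed. We extend the reduction of~\cite{FKZ22} from two layers to any number, by encoding the start and the end of an interval separately.

\begin{theorem}\label{thm:one}
For $k=1$, \MTsum has a randomized $(1,O(\sqrt{\log n}))$-approximation. Whether $\opt_+(\G,1)\le\ell$ can be decided in time $2.3146^\ell\cdot|\G|^{O(1)}$, and this problem has a randomized kernel of size polynomial in $\ell$.
\end{theorem}
\begin{proof}
Let $t_1<\dots<t_r$ be the nonempty layers. For each vertex $v$ and $i\in[r]$, introduce variables $a_{v,i}$ (``$v$ starts by time $t_i$'') and $b_{v,i}$ (``$v$ ends no earlier than $t_i$''). The \emph{hard} clauses are $a_{v,i}\to a_{v,i+1}$ and $b_{v,i+1}\to b_{v,i}$ and, for each $\{u,v\}\in E_{t_i}$, the four clauses that express
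\[
(a_{u,i}\wedge b_{u,i})\vee(a_{v,i}\wedge b_{v,i}).
\]
Take $n\tau$ copies of each of them. Add $t_{i+1}-t_i$ copies of the clause $\neg a_{v,i}\vee\neg b_{v,i+1}$.

Consider an assignment that satisfies the hard clauses. Let $i$ be the first index with $a_{v,i}$ true and $j$ the last with $b_{v,j}$ true. If both exist and $i\le j$, give $v$ the interval $[t_i,t_j]$; then exactly $t_j-t_i$ clauses of $v$ are violated. Otherwise, give $v$ no interval; then none is violated. These intervals cover $\G$. Conversely, every covering timeline arises in this way once its intervals are shrunk to nonempty layers. Violating a hard clause costs more than keeping all vertices active throughout. So we have a value-preserving reduction to \textsc{Almost 2-SAT} with $2nr$ variables.

That problem can be solved in time $2.3146^\ell$ times a polynomial~\cite{LNRRS14} and has a randomized polynomial kernel~\cite{KW20}. The kernel can be mapped back because our problem is NP-complete~\cite{RTG21}. On $N$ variables, \textsc{Almost 2-SAT} also has a randomized $O(\sqrt{\log N})$-approximation~\cite{ACMM05}.

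It remains to make $N$ polynomial in $n$. Try all values for $\ell=\opt_+(\G,1)$; the case $\ell=0$ is \textsc{2-SAT}. Put $\Delta=\lceil\ell/n\rceil$, and merge each group of $\Delta$ consecutive layers into their union. Let $\ell'$ be the new optimum. An interval of length $d$ becomes one of length at most $\lceil d/\Delta\rceil$, so $\Delta\ell'\le\ell+n(\Delta-1)\le2\ell$. Hence $\ell'\le2n$. Each nonempty merged layer needs an active vertex, so there are at most $\ell'+n\le3n$ such layers, and $N\le6n^2$. Finally, a timeline of length $\alpha\ell'$ for the merged graph expands to one of length at most $\alpha\Delta\ell'+n(\Delta-1)\le(2\alpha+1)\ell$ for $\G$.
\end{proof}

\section{Approximating \MTsum with $2k-1$ Intervals}\label{sec:hard}

In this section, we show that \cref{thm:one} has no analogue for $k=2$.

\begin{theorem}\label{thm:main}
Let $k$ be even and $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}})$, \MTsum has no $(2k-1,2^{\log^{1-\varepsilon}n})$-approximation.
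\end{theorem}

The proof is given at the end of the section. We first pass from timelines to formulas with hard and soft clauses.

\begin{lemma}\label{lem:soft}
For every $k$ there is a constant $c_k$ with the following property. Given hard clauses of width $2k$ and $\sigma$ soft clauses of width two, one can construct in polynomial time a temporal graph $\G$ such that:
\begin{compactenum}[(i)]
\item If an assignment $k$-satisfies all hard clauses and violates $d$ soft clauses, then $\opt_+(\G,k)\le c_kd$.
\item From a $(2k-1)$-activity timeline that covers $\G$ with total length $d\le\sigma$, one can compute an assignment that satisfies all hard clauses and violates at most $d$ soft clauses.
\end{compactenum}
\end{lemma}
\begin{proof}
Replace each soft clause $l\vee l'$ by the soft clause $z\vee z'$ and the hard clauses $\neg z\vee l$ and $\neg z'\vee l'$, where $z,z'$ are new variables. Write these three clauses with width $2k$ by repeating each literal $k$ times. Take $\sigma+1$ copies of every hard clause. Let $\G$ be the temporal graph of this formula, with the blocks of $z$ and $z'$ next to each other.

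For~(i), give $z,z'$ the values of $l,l'$ and use \cref{obs:formula}(i). Only the vertices of violated soft clauses have more than $k$ false entries. Each of these gets one interval that spans both of its blocks. This costs a constant per violated clause.

For~(ii), use \cref{obs:formula}(ii). Each violated clause has its own vertex that is active in $2k$ layers, and this vertex has positive length. So at most $d$ clauses are violated, and none of them is hard.
\end{proof}

Under the UGC, \textsc{Almost 2-SAT} has no constant-factor approximation~\cite{Kho02}. Applying \cref{lem:soft} without hard clauses gives the following.

\begin{corollary}\label{cor:ugc}
For every $k$, a $(2k-1,\alpha)$-approximation for \MTsum yields an $O(\alpha)$-approximation for \textsc{Almost 2-SAT}. Hence $\alpha$ cannot be constant, assuming the UGC and P${}\ne{}$NP.
\end{corollary}

Hard clauses of width four give a much larger gap.

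\begin{lemma}\label{lem:gap}
Given a 3-CNF formula $\psi$ and a power of two $p\ge4$, one can construct in time $|\psi|^{O(\log p)}$ hard clauses of width four and soft clauses of width two such that:
\begin{compactenum}[(i)]
\item If $\psi$ is satisfiable, then some assignment $2$-satisfies all hard clauses and violates a $2/p$ fraction of the soft clauses.
\item Otherwise, every assignment that satisfies all hard clauses violates at least a quarter of the soft clauses.
\end{compactenum}
\end{lemma}

Our variables will stand for sets of labelings of a \textsc{Label Cover} instance. In case~(i), a set is true if it contains the correct labeling. In case~(ii), we show that any assignment is close to a weighted majority vote with small weights. Such a vote is much more sensitive to small changes of a set, and the soft clauses detect this.

The difficulty is that we can only afford to compare four sets at a time, from a small family of sets. This does not directly yield numerical weights. We therefore add a second instance, whose only role is to force the existence of a finely graduated ruler. Measuring with an almost uniform partition goes back to Savage's work on qualitative probability~\cite{Sav54}. The exchange and dominance relations below are variants of trade robustness and desirability in simple games~\cite{TZ99}.

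\paragraph{Label Cover.}
An instance is a bipartite graph without isolated vertices in which all left vertices have the same degree. Every vertex has a set of labels. Every edge $uw$, with $u$ on the left, has a surjection $\pi_{uw}$ from the labels of $u$ to those of $w$; its preimages of single labels are the \emph{fibers}. A labeling satisfies $uw$ if $\pi_{uw}$ maps the label of $u$ to the label of $w$.

We use the PCP theorem~\cite{ALMSS98} with parallel repetition~\cite{Raz98}. Given $\psi$ and $0<\rho<1/2$, one can construct in time $|\psi|^{O(\log(1/\rho))}$ an instance with $(1/\rho)^{O(1)}$ labels per vertex and the following property. If $\psi$ is satisfiable, then some labeling satisfies all edges. Otherwise, every labeling satisfies less than a $\rho$ fraction of them.

\paragraph{Construction.}
Put $\beta=1/(4p^2)$ and $\delta=\beta/4$. Let $\LC_1$ be the instance for $\psi$ with $\rho=\beta/4$, and let $q$ bound its number of labels per vertex. Let $L$ be the smallest multiple of six with $L\ge200q/\delta$, and put $M=6L^2(2L+1)$. Let $\LC_2$ be the instance for $\psi$ with $\rho=1/(2M)$. All of $q$, $L$, and $M$ are polynomial in $p$.

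Let $\Omega$ be the set of all labelings of the disjoint union of $\LC_1$ and $\LC_2$. We identify a set of labels of a vertex with the set of labelings that give the vertex one of these labels. Fix a pairwise independent family of $p^{O(1)}$ functions $g\colon[q]\to\{0,\dots,p-1\}$ with uniformly distributed values. The \emph{basic sets} are as follows.
\begin{compactitem}
\item For each left vertex $u$ of $\LC_1$, whose labels we regard as elements of $[q]$: all intervals of labels, all fibers of its edges, and the sets $X^\pm_{u,g}=\{b\mid g(b)<p/2\pm1\}$.
\item For each edge $vw$ of $\LC_2$, fix an order of the labels of $v$ in which every fiber of $\pi_{vw}$ is an interval. All intervals of this order are basic sets of $v$.
\end{compactitem}
A subset of $\Omega$ has \emph{complexity} at most $c$ if it is a Boolean combination of at most $c$ basic sets. We create a variable $z_X$ for each set $X$ of complexity at most $1000$. Every set used below is of this kind. A labeling induces the assignment in which $z_X$ is true if and only if $X$ contains the labeling.

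A clause of width four is \emph{hard} if there are two edges such that every labeling that satisfies these edges induces an assignment that $2$-satisfies the clause. This condition involves a constant number of vertices, so it can be checked by enumeration. The \emph{soft} clauses are
\[
\neg z_{X^+_{u,g}}\vee z_{X^-_{u,g}}\qquad\text{for all left vertices $u$ of $\LC_1$ and all $g$.}
\]
The construction takes time $|\psi|^{O(\log p)}$.

If $\psi$ is satisfiable, take a labeling that satisfies all edges. Its assignment $2$-satisfies all hard clauses. It violates the soft clause for $(u,g)$ exactly if $g$ maps the label of $u$ to $p/2-1$ or $p/2$. This proves \cref{lem:gap}(i).

\medskip
From now on, let $\psi$ be unsatisfiable, and fix an assignment that satisfies all hard clauses. Call $X$ \emph{positive} if $z_X$ is true, and \emph{negative} otherwise. The hard clauses give two rules.
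\begin{compactenum}[(R1)]
\item Exactly one of $X$ and $\Omega\setminus X$ is positive.
\item Suppose that $\one_X+\one_Y\le\one_{X'}+\one_{Y'}$ holds on all labelings that satisfy two given edges. If $X$ and $Y$ are positive, then $X'$ or $Y'$ is positive.
\end{compactenum}
In particular, supersets of positive sets are positive, and two disjoint sets are never both positive.

Let $v$ be a left vertex of $\LC_2$. A \emph{$v$-set} is a Boolean combination of basic sets of $v$. For disjoint $v$-sets $P$ and $Q$ of complexity at most ten, we say that $P$ \emph{dominates} $Q$, written $P\succeq Q$, if the following holds:
\begin{quote}
For every positive $v$-set $Y$ of complexity at most $100$ that is disjoint from $P$, the set $(Y\setminus Q)\cup P$ is positive.
\end{quote}
Dominance is preserved when $P$ grows or $Q$ shrinks, and $P\succeq\emptyset$ always holds. It is also \emph{total}: $P\succeq Q$ or $Q\succeq P$. Indeed, if $Y$ refutes the first and $Y'$ the second, then
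\begin{equation}\label{eq:total}
\one_Y+\one_{Y'}\le\one_{(Y\setminus Q)\cup P}+\one_{(Y'\setminus P)\cup Q},
\end{equation}
which contradicts (R2). We do not assume that dominance is transitive. We will twice use that, in a total relation on $2m+1$ elements, some element is dominated by at least $m$ others.

Our first step finds many intervals that each outweigh every single label. We write $Y+x$ and $Y-x$ for adding and removing one label.

\begin{lemma}\label{lem:marks}
There are a left vertex $v$ of $\LC_2$, one of its orders, and $M$ disjoint intervals of this order, called \emph{marks}, with the following property. Let $G$ be a mark, $x\notin G$ a label, and $Y$ a positive $v$-set of complexity at most $98$ that is disjoint from $G$. Then $(Y-x)\cup G$ is positive.
\end{lemma}
\begin{proof}
We first show that every left vertex $v$ has a label $a_v$ that dominates each of its other labels. A \emph{witness for $x$ over $y$} is a $v$-set $Z$ avoiding both labels such that $Z+x$ is positive and $Z+y$ is negative. If there is one, then by (R2), replacing $y$ by $x$ in a positive set that avoids $x$ keeps it positive. In particular, there is no witness for $y$ over $x$. Say that $x$ \emph{beats} $y$ if there is a witness of complexity at most $101$.

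Let $x_1,\dots,x_m$ be distinct labels, each beaten by the next. We claim that $x_m$ has a witness over $x_1$ of complexity at most $103$. Let $m\ge3$, and let $Z$ show that $x_m$ beats $x_{m-1}$. By induction, we may replace $x_1$ by $x_{m-1}$ in positive sets. If $x_1\notin Z$, then $Z+x_1$ is negative, so $Z$ is the desired witness. If $x_1\in Z$, then $Z-x_1+x_{m-1}$ is the desired witness. This proves the claim. It follows that beating is acyclic. Let $a_v$ be an unbeaten label. It dominates every other label $x$, since a set $Y$ refuting this would give the witness $Y-x$.

Next, let $w$ be a right vertex of $\LC_2$. For distinct labels $b,b'$ of $w$, write $b'\succeq b$ if $\pi_{vw}^{-1}(b')\succeq\pi_{vw}^{-1}(b)$ for every neighbor $v$. This relation is total. Indeed, suppose that the two directions fail at neighbors $v$ and $v'$. On labelings that satisfy $vw$ and $v'w$, the corresponding fibers coincide. So \eqref{eq:total} holds on these labelings, again contradicting (R2).

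Let $B_w$ be the set of labels of $w$ that are dominated by fewer than $M$ others. By totality, $|B_w|\le2M$. Suppose that $\pi_{vw}(a_v)\in B_w$ for every edge. Label each $v$ by $a_v$ and each $w$ by a random element of $B_w$. This satisfies at least a $1/(2M)$ fraction of the edges in expectation, which is impossible. Hence, for some edge $vw$, there are $M$ fibers that dominate the fiber containing $a=a_v$. These are the marks.

It remains to check the stated property. Each mark $G$ dominates $\{a\}$, so we may assume $x\ne a$. If $a\notin Y$, replace $x$ by $a$ and then $a$ by $G$. If $a\in Y$, replace $a$ by $G$ and then $x$ by $a$.
\end{proof}

Fix this vertex $v$ and this order. We now divide the labels of $v$ into \emph{steps} $E_1,\dots,E_L$ that have essentially equal weight. A \emph{run} is a sequence of steps with consecutive indices. We identify a set $S$ of steps with its union, and $|S|$ denotes its number of steps. Put $h=L/2$.

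\begin{lemma}\label{lem:steps}
There are an interval $R$ and a partition of the labels outside $R$ into consecutive, possibly empty, steps $E_1,\dots,E_L$ with the following property. A set $S$ of steps that consists of at most six runs is negative if $|S|\le h$ and positive if $|S|\ge h+2$.
\end{lemma}
\begin{proof}
Choose $2L+1$ disjoint intervals that contain $6L^2$ marks each. One of them, $R$, is dominated by $L$ others. Split $R$ into three intervals $R_1,R_2,R_3$ with $2L^2$ marks each. Number the labels outside $R$ by $1,\dots,N$ in their order.

\emph{Choosing the steps.}
For $0\le a\le b\le N$, let $f(a,b)$ be the largest $t$ with $a\le t\le b$ and $(t,b]\succeq(a,t]$. The function $f$ is nondecreasing in both arguments. Put $t_0=0$ and $t_L=N$. Start with $t_1=\dots=t_{L-1}=0$, and repeatedly replace all these $t_i$ by $f(t_{i-1},t_{i+1})$. The sequence stays sorted and no entry decreases, so we reach a fixed point. Let $E_i=(t_{i-1},t_i]$. Then $E_{i+1}\succeq E_i$. Moreover, if $E_{i+1}$ has a first label $x$, then the maximality of $t_i$ and totality give $E_i+x\succeq E_{i+1}-x$. The $L-1$ cuts split at most $L-1$ of the intervals that dominate $R$. So one of these intervals lies inside a step $E_j$, and $E_j\succeq R$.

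\emph{Moving steps.}
In a positive set, we can replace $E_i$ by an absent $E_{i+1}$ and stay positive. We can also replace $E_{i+1}$ by an absent $E_i$ if we add two absent marks from $R$. This is trivial if $E_{i+1}$ is empty. Otherwise, replace $x$ by the first mark, apply $E_i+x\succeq E_{i+1}-x$, and replace $x$ by the second mark.

The union of all steps is positive. Otherwise $R$ would be positive, and then so would be $E_j$. Let $s$ be the least number such that the last $s$ steps form a positive set. For every set $S$ of steps with at most ten runs, we claim:
\begin{compactenum}[(a)]
\item If $|S|\le s-1$, then $S$ is negative.
\item If $|S|\ge s$, then $S\cup R_i$ is positive for each $i\in[3]$.
\end{compactenum}
For~(a), suppose that $S$ is positive. Move its steps to the right end, one after another, starting with the rightmost. This contradicts the choice of $s$. For~(b), start with the last $s$ steps. Move them to the first $s$ steps of $S$, one after another, starting with the leftmost. This takes at most $L^2$ moves. Pay for them with the marks of $R_i$ from left to right, and after each move add the whole initial segment of $R_i$ up to the last mark used.

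In both processes, each intermediate set is built from an initial part of $S$, one moving step, one final run, an initial segment of $R_i$, and at most two further marks and one label. Its complexity is below $50$, so dominance and \cref{lem:marks} apply. The same bound holds in the rest of this proof.

\emph{The value of $s$.}
If $2s\le L$, then (b) gives two disjoint positive sets, using $R_1$ and $R_2$. So $s\ge h+1$. Let $S$ consist of the first $s-2$ steps other than $E_j$. By~(a), $S\cup E_j$ is negative, and hence so is $S\cup R$. The complement of $S\cup R$ is positive and consists of $L-s+2$ steps. By~(a), $L-s+2\ge s$. Thus $s=h+1$, and (a) is the first assertion of the lemma.

\emph{Removing the marks.}
Let $S$ have at most six runs and $|S|\ge s+1$. Let $S_0$ consist of its first $s$ steps other than $E_j$, and let $P_1,P_2$ be the first two of them. By~(b), $S_0\cup R_3$ is positive. Suppose that $R_1\succeq P_1$ and $R_2\succeq P_2$. Then we can replace $P_1$ by $R_1$, then $P_2$ by $R_2$, and then $R$ by $E_j$. This leaves a positive set of $s-1$ steps, contradicting~(a). By totality, $P_i\succeq R_i$ for some $i\in[2]$. By~(b), $(S\setminus P_i)\cup R_i$ is positive. Hence $S$ is positive.
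\end{proof}

We now use the steps as counterweights to measure the sets of $\LC_1$.

\begin{lemma}\label{lem:weights}
Every left vertex $u$ of $\LC_1$ has a probability distribution $\mu_u$ on its labels such that:
\begin{compactenum}[(i)]
\item If $X$ is a basic set of $u$ or the complement of one, and $\mu_u(X)\ge1/2+\delta$, then $X$ is positive.
\item If $u$ and $u'$ are adjacent to $w$ and $c$ is a label of $w$, then $\mu_u(\pi_{uw}^{-1}(c))$ and $\mu_{u'}(\pi_{u'w}^{-1}(c))$ differ by at most $2\delta$.
\end{compactenum}
\end{lemma}
\begin{proof}
Divide the steps into six runs of $m=L/6$ steps, called \emph{windows}. Note that $h=3m$ and $m\ge6$. Fix a window $W$, and let $S_r$ consist of the first $r$ steps outside $W$. For a set $P\subseteq W$ of labelings with complexity at most ten, let $r(P)$ be the least $r$ such that $P\cup S_r$ is positive. By \cref{lem:steps}, $2m+1\le r(P)\le h+2$. Define
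\[
\omega_W(P)=h+1-r(P).
\]
Then $-1\le\omega_W(P)\le m$, $\omega_W(\emptyset)\le0$, and $\omega_W(W)\ge m-1$.

\emph{The position of the counterweight hardly matters.}
Let $S$ and $S'$ be sets of steps outside $W$, with at most two runs each and $|S'|\ge|S|+2$. We claim that if $P\cup S$ is positive, then so is $P\cup S'$. If $|S|\ge h$, then $S'$ itself is positive. Otherwise, let $Q$ consist of the first $h-|S|$ steps of $W$. These exist, because $W\cup S$ is positive and so $|S|>2m$. Now $Q\cup S'$ is positive and $Q\cup S$ is negative. Since $\one_{P\cup S}+\one_{Q\cup S'}=\one_{P\cup S'}+\one_{Q\cup S}$, rule (R2) gives the claim. Comparing with $S_{r(P)}$ and $S_{r(P)-1}$, we obtain
\begin{equation}\label{eq:counter}
P\cup S\text{ is positive if }|S|\ge r(P)+2,\text{ and negative if }|S|\le r(P)-3 .
\end{equation}

\emph{Additivity.}
Let $P,P'\subseteq W$ be disjoint. Put $r=r(P)$, $r'=r(P')$, and $r''=r(P\cup P')$. For all sets $S,S'$ of steps outside $W$,
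\begin{equation}\label{eq:add}
\one_{P\cup S}+\one_{P'\cup S'}=\one_{P\cup P'\cup(S\cap S')}+\one_{S\cup S'} .
\end{equation}
We first show that $r''\le r+r'-h+6$. If $\max(r,r')>h-2$, this follows from $r''\le\min(r,r')$. Otherwise, let $S$ be the first $r+2$ and $S'$ the last $r'+2$ steps of $S_h$. Both sets on the left of \eqref{eq:add} are positive, and $S\cup S'=S_h$ is negative. So $P\cup P'\cup(S\cap S')$ is positive. By \eqref{eq:counter}, $r''-2\le|S\cap S'|=r+r'+4-h$.

For the other direction, let $S$ be the first $r-3$ and $S'$ the last $r'-3$ steps of $S_{h+2}$. They cover $S_{h+2}$, because $r+r'-6\ge4m-4\ge h+2$. Now both sets on the left of \eqref{eq:add} are negative, and $S\cup S'$ is positive. So $P\cup P'\cup(S\cap S')$ is negative. By \eqref{eq:counter}, $r''+1\ge|S\cap S'|=r+r'-h-8$. The two bounds give
\[
|\omega_W(P\cup P')-\omega_W(P)-\omega_W(P')|\le8 .
\]

\emph{Global weights.}
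For $X\subseteq\Omega$ of complexity at most two, put $\omega(X)=\sum_W\omega_W(X\cap W)$. Then $\omega\ge-6$, $\omega(\emptyset)\le0$, and $L-6\le\omega(\Omega)\le L$. On disjoint sets, $\omega$ is additive up to an error of $48$.

We claim that $X$ is positive if $\omega(X)\ge h+8$. Let $Q_W$ consist of the first $\max(0,\omega_W(X\cap W)-1)$ steps of $W$. The union of the six sets $Q_W$ has at least $h+2$ steps, so it is positive. Replace $Q_W$ by $X\cap W$, one window at a time. If $Q_W$ has no steps, this only enlarges the set. Otherwise, let $r=r(X\cap W)$. Then $(X\cap W)\cup S_r$ is positive, while $Q_W\cup S_r$ has $h$ steps and is negative. So by (R2), the replacement keeps the set positive. We end with $X\setminus R$, which proves the claim.

\emph{Normalizing.}
For a label $b$ of $u$, put $\omega^+(b)=\max(0,\omega(\{b\}))$. Let $X$ be $\Omega$, a basic set of $u$, or the complement of one. Add the labels of $X$ in increasing order. Each intermediate set is the intersection of $X$ with an interval, so additivity applies and gives $|\omega(X)-\sum_{b\in X}\omega^+(b)|\le54q$. In particular, $\Lambda=\sum_b\omega^+(b)$ satisfies $|\Lambda-L|\le60q$. For $\mu_u=\omega^+/\Lambda$, we obtain
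\[
|\mu_u(X)-\omega(X)/L|\le114q/L\le0.57\,\delta .
\]
If $\mu_u(X)\ge1/2+\delta$, then $\omega(X)\ge h+0.43\,\delta L\ge h+8$. This proves~(i).

The two fibers in~(ii) coincide on all labelings that satisfy $uw$ and $u'w$. By (R2), substituting one for the other never changes the sign of a set. So they have the same value of $\omega$, which proves~(ii).
\end{proof}

\begin{proof}[Proof of \cref{lem:gap}]
Only~(ii) remains. Call a left vertex $u$ of $\LC_1$ \emph{heavy} if $\mu_u(b_u)\ge\beta$ for some label $b_u$. For each right vertex $w$, fix a neighbor $u'$ and list the labels $c$ with $\mu_{u'}(\pi_{u'w}^{-1}(c))\ge\beta/2$. The list has at most $2/\beta$ entries. By \cref{lem:weights}(ii), it contains $\pi_{uw}(b_u)$ for every heavy neighbor $u$. Label each heavy $u$ by $b_u$, and each $w$ with a nonempty list by a random entry. Every edge at a heavy vertex is then satisfied with probability at least $\beta/2$. As no labeling satisfies a $\beta/4$ fraction of the edges, fewer than half of the left vertices are heavy.

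Let $u$ be a left vertex that is not heavy, and choose $g$ at random. By pairwise independence, $\mu_u(X^\pm_{u,g})$ has expectation $1/2\pm1/p$ and variance at most $\frac14\sum_b\mu_u(b)^2\le\beta/4$. By Chebyshev's inequality, each of the two values deviates by $1/(2p)$ or more with probability at most $\beta p^2=1/4$. Note that $\delta\le1/(2p)$. So, for at least half of the functions $g$, both $X^+_{u,g}$ and the complement of $X^-_{u,g}$ have weight at least $1/2+\delta$. By \cref{lem:weights}(i), the soft clause for $(u,g)$ is then violated. Altogether, at least a quarter of the soft clauses are violated.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Choose an integer $a$ with $a/(a+1)>1-\varepsilon$, and put $p=2^{\lceil\log^a|\psi|\rceil}$. Apply \cref{lem:gap}, and let $\sigma$ be the number of soft clauses. Repeat each entry of each hard clause $k/2$ times, so that $2$-satisfied clauses become $k$-satisfied clauses of width $2k$. Now apply \cref{lem:soft}. The resulting temporal graph $\G$ has size $2^{O(\log^{a+1}|\psi|)}$.

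If $\psi$ is satisfiable, then $\opt_+(\G,k)\le2c_k\sigma/p$. Otherwise, every $(2k-1)$-activity timeline that covers $\G$ has total length at least $\sigma/4$. For large $|\psi|$, we have $2^{\log^{1-\varepsilon}n}<p/(8c_k)$. An approximation with this ratio would therefore decide \textsc{3-SAT} in quasi-polynomial time.
\end{proof}

\section{Conclusion}

Under the assumptions of \cref{tab:results}, we determined for every $k$ how many intervals are needed for a finite ratio and how many for a constant one. We also determined the best constant for both objectives. The remaining gaps concern \MTsum with exactly $2k-1$ intervals, and the running times.
\begin{compactitem}
\item Does \cref{thm:main} hold for odd $k\ge3$? Our proof needs exchanges between two pairs of sets, and we only know how to express these for even $k$. For odd $k$, we have only \cref{cor:ugc}.
\item What is the best ratio for $k=2$? It lies between $2^{\log^{1-\varepsilon}n}$ and $O(n)$.
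\item Does \cref{thm:fpt} hold with $2k-1$ intervals? This would extend the fixed-parameter tractability of \textsc{Almost 2-SAT} to a promise problem.
\item Can \cref{thm:fpt} be derandomized, and can \cref{thm:two} be achieved in near-linear time?
\end{compactitem}

\begin{thebibliography}{99}\small

\bibitem{ACMM05} Amit Agarwal, Moses Charikar, Konstantin Makarychev, and Yury Makarychev. $O(\sqrt{\log n})$ approximation algorithms for Min UnCut, Min 2CNF Deletion, and directed cut problems. In \emph{Proc.\ of the 37th STOC}, 2005.

\bibitem{ALMSS98} Sanjeev Arora, Carsten Lund, Rajeev Motwani, Madhu Sudan, and Mario Szegedy. Proof verification and the hardness of approximation problems. \emph{J.\ ACM}, 45(3), 1998.

\bibitem{AGH17} Per Austrin, Venkatesan Guruswami, and Johan H{\aa}stad. $(2+\varepsilon)$-Sat is NP-hard. \emph{SIAM J.\ Comput.}, 46(5), 2017.

\bibitem{BGS23} Joshua Brakensiek, Venkatesan Guruswami, and Sai Sandeep. SDPs and robust satisfiability of promise CSP. In \emph{Proc.\ of the 55th STOC}, 2023.

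\bibitem{DL23} Riccardo Dondi and Manuel Lafond. An FPT algorithm for temporal graph untangling. In \emph{Proc.\ of the 18th IPEC}, 2023.

\bibitem{DMP26} Riccardo Dondi, Rares-Ioan Mateiu, and Alexandru Popa. Heuristics for covering the timeline in temporal graphs. arXiv:2611.37186, 2026.

\bibitem{DP23} Riccardo Dondi and Alexandru Popa. Timeline cover in temporal graphs: Exact and approximation algorithms. In \emph{Proc.\ of the 34th IWOCA}, 2023.

\bibitem{FKZ22} Vincent Froese, Pascal Kunz, and Philipp Zschoche. Disentangling the computational complexity of network untangling. In \emph{Proc.\ of the 31st IJCAI}, 2022. arXiv:2204.02668.

\bibitem{HKMS25} Anton Herrmann, Christian Komusiewicz, Nils Morawietz, and Frank Sommer. Timeline problems in temporal graphs: Vertex cover vs.\ dominating set. arXiv:2510.08124, 2025.

\bibitem{Hoc82} Dorit S. Hochbaum. Approximation algorithms for the set covering and vertex cover problems. \emph{SIAM J.\ Comput.}, 11(3), 1982.

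\bibitem{Kho02} Subhash Khot. On the power of unique 2-prover 1-round games. In \emph{Proc.\ of the 34th STOC}, 2002.

\bibitem{KR08} Subhash Khot and Oded Regev. Vertex cover might be hard to approximate to within $2-\varepsilon$. \emph{J.\ Comput.\ Syst.\ Sci.}, 74(3), 2008.

\bibitem{KW20} Stefan Kratsch and Magnus Wahlstr\"om. Representative sets and irrelevant vertices: New tools for kernelization. \emph{J.\ ACM}, 67(3), 2020.

\bibitem{LNRRS14} Daniel Lokshtanov, N.~S. Narayanaswamy, Venkatesh Raman, M.~S. Ramanujan, and Saket Saurabh. Faster parameterized algorithms using linear programming. \emph{ACM Trans.\ Algorithms}, 11(2), 2014.

\bibitem{OAI26} OpenAI. The factor-two hardness threshold for Vertex Cover. Preprint, \url{github.com/openai/math}, 2026.

\bibitem{Raz98} Ran Raz. A parallel repetition theorem. \emph{SIAM J.\ Comput.}, 27(3), 1998.

\bibitem{RTG21} Polina Rozenshtein, Nikolaj Tatti, and Aristides Gionis. The network-untangling problem: from interactions to activity timelines. \emph{Data Min.\ Knowl.\ Discov.}, 35(1), 2021.

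\bibitem{Sav54} Leonard J. Savage. \emph{The Foundations of Statistics}. Wiley, 1954.

\bibitem{TZ99} Alan D. Taylor and William S. Zwicker. \emph{Simple Games: Desirability Relations, Trading, Pseudoweightings}. Princeton University Press, 1999.

\end{thebibliography}
\end{document}
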